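\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,ytableau,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\short}{\mathsf{short}}

\begin{document}
\pagestyle{plain}
\title{Multiplicity-free supersymmetric skew Schur polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when a supersymmetric skew Schur polynomial in $n$ even and $m$ odd variables is multiplicity-free, for every skew shape and all $n,m\geq 0$. Equivalently, we classify the multiplicity-free skew Schur modules of $\mathfrak{gl}(n|m)$. The case $m=0$ is the classification of S.~Gao--R.~Hodges--G.~Orelowitz, for which we obtain a short new proof. For $n,m\geq 3$ the answer includes a family with no classical counterpart.
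\end{abstract}

\maketitle

\section{Introduction}

Let $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_m)$. The \emph{supersymmetric skew Schur polynomial} of a skew shape $D=\lambda/\mu$ is
\begin{equation}\label{eq:def}
s_{D}(x|y)=\sum_{\mu\subseteq\kappa\subseteq\lambda}s_{\kappa/\mu}(x)\,s_{\lambda'/\kappa'}(y),
\end{equation}
where a prime denotes the conjugate partition. For a partition $\nu$, the polynomial $s_\nu(x|y)$ is nonzero exactly when $\nu_{n+1}\leq m$, and the nonzero ones are linearly independent \cite{BR87}. In terms of the Littlewood-Richardson coefficients,
\begin{equation}\label{eq:expansion}
s_{D}(x|y)=\sum_{\nu\,:\,\nu_{n+1}\leq m}c^{\lambda}_{\mu,\nu}\,s_\nu(x|y).
\end{equation}
Let $\M_{n|m}(D)$ be the largest coefficient in \eqref{eq:expansion}. The expansion is \emph{multiplicity-free} if $\M_{n|m}(D)\leq 1$. We ask:
\[\text{For which $D$, $n$ and $m$ is $s_D(x|y)$ multiplicity-free?}\]
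Theorems~\ref{thm:reduction} and~\ref{thm:main} settle every case.

\subsection{Multiplicity-free classifications}
The nonzero $s_\nu(x|y)$ are the characters of the irreducible polynomial representations of $\mathfrak{gl}(n|m)$. Thus \eqref{eq:expansion} is the decomposition of a skew Schur module into irreducibles. These modules also underlie the skew representations of the super Yangian \cite{LM21}.

J.~Stembridge \cite{S01} found the multiplicity-free products of two Schur functions, and of two Schur polynomials. H.~Thomas--A.~Yong \cite{TY10} and C.~Gutschwager \cite{G10} did the same for the skew Schur functions $s_D$, which is our question when $n$ is large. The closest earlier work is that of S.~Gao, R.~Hodges and G.~Orelowitz \cite{GHO21}, who answered the question for $m=0$ and all $n$.

Combinatorially, we ask whether the box $(n+1,m+1)$ belongs to every $\nu$ with $c^\lambda_{\mu,\nu}\geq2$. This is decided in \cite{GHO21} for the boxes of the first column, and here for all boxes. The boxes common to all $\nu$ with $c^\lambda_{\mu,\nu}\geq1$ were found in \cite{G08}.

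We use the language of demolitions from \cite{TY10,GHO21}. The idea of lifting a multiplicity from a small shape by adding rows and columns also comes from \cite{S01,TY10,G10,GHO21}. When $m=0$, columns can be added without violating $\nu_{n+1}\leq m$. In general both a column and a row can violate it, and the main work is to bound their combined effect (Proposition~\ref{prop:core}).

\subsection{Main theorem}
An $h\times w$ rectangle has $h\geq1$ rows and $w\geq1$ columns. We write $z_+=\max(z,0)$.

A skew shape is \emph{basic} if none of its rows or columns is empty. Its \emph{basic demolition} is obtained by deleting the empty ones. A nonempty basic shape is bounded by two lattice paths running from its southwest end to its northeast end,
\[
P=\N^{a_1}\E^{b_1}\cdots\N^{a_s}\E^{b_s}\quad\text{(along $\mu$)},\qquad
Q=\E^{d_1}\N^{c_1}\cdots\E^{d_t}\N^{c_t}\quad\text{(along $\lambda$)}.
\]
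Here $\N$ and $\E$ are north and east steps, and all exponents are positive. The displayed runs of steps are the \emph{segments}. So $\mu$ is a rectangle if $s=2$ and a fat hook if $s=3$, while the complement of $\lambda$ in its bounding box is a rectangle if $t=2$. The shape is \emph{ordinary} if $s\geq t$. This can always be arranged by a rotation through 180 degrees.

\begin{definition}
A skew shape is \emph{$(n|m)$-sharp} if every $h\times w$ rectangle in it with $h\geq n$ and $w\geq m$ has $(h,w)=(n,m)$. Suppose $\lambda/\mu$ contains no $(n+1)\times(m+1)$ rectangle. Its \emph{sharp demolition} is obtained in two stages.
\begin{itemize}
\item If $m\geq1$, delete row $i$ of $\mu$ and row $i+n$ of $\lambda$ for all $i$ with $\lambda_{i+n}-\mu_i=m$.
\item If $n\geq1$, delete column $j$ of $\mu$ and column $j+m$ of $\lambda$ for all $j$ with $\lambda'_{j+m}-\mu'_j=n$.
\end{itemize}
\end{definition}

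For $m=0$ this removes the columns of height $n$, as in \cite{GHO21}. For $n,m\geq1$ the rows or columns removed from $\mu$ and from $\lambda$ are in different positions.

\begin{definition}
A row of a basic shape $\lambda/\mu$ is \emph{full} if it has $\lambda_1$ boxes, and a column is \emph{full} if it has $\ell(\lambda)$ boxes. The shape is \emph{tight} if it has no full row or column, or if $\min(s,t)=1$. The \emph{tight demolition} leaves a tight shape alone. In any other shape it deletes the $\tau$ full rows and the $\sigma$ full columns, applies the basic demolition, and replaces $(n,m)$ by $((n-\tau)_+,(m-\sigma)_+)$.
\end{definition}

\begin{theorem}\label{thm:reduction}
If $D$ contains an $(n+1)\times(m+1)$ rectangle, then $s_D(x|y)=0$. Otherwise apply the sharp and then the basic demolition. If nothing is left, then $\M_{n|m}(D)=1$. If something is left, apply the tight demolition and rotate if $s<t$. The resulting shape $\widetilde D$, with parameters $(\tilde n,\tilde m)$, is basic, $(\tilde n|\tilde m)$-sharp, tight and ordinary, and $\M_{n|m}(D)=\M_{\tilde n|\tilde m}(\widetilde D)$.
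\end{theorem}

\begin{definition}
The \emph{depth} of a horizontal segment is the least height of a column of $D$ that it bounds. The depth of a vertical segment is the least length of a row that it bounds. The \emph{effective length} of a segment of length $\ell$ and depth $z$ is
\[
\min\bigl(\ell,\ m+(n-z)_+\bigr)\ \text{ if it is horizontal},\qquad
\min\bigl(\ell,\ n+(m-z)_+\bigr)\ \text{ if it is vertical}.
\]
Let $\short(P)$ be the least length, and $\short_{n|m}(P)$ the least effective length, of a segment of $P$. We use the same notation for $Q$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $n,m\geq0$, and let $D$ be a nonempty, basic, $(n|m)$-sharp, tight, ordinary skew shape. Then $s_D(x|y)$ is multiplicity-free if and only if at least one of the following holds:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $t=1$, or $t=2$ and $\short_{n|m}(Q)=1$;
\item $(s,t)=(3,2)$ and $\short_{n|m}(Q)=2$;
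\item $(s,t)=(3,2)$ and $\short_{n|m}(P)=1$;
\item $(s,t)=(2,2)$;
\item $(s,t)=(3,2)$, $n=a_1+a_2-c_1+1$ and $m=d_1-b_1+1$.
\end{enumerate}
\end{theorem}

\begin{example}
The shape $D=(7^4,4^3)/(5^2,2^3)$ is drawn below. Its boundary paths are $P=\N^2\E^2\N^3\E^3\N^2\E^2$ and $Q=\E^4\N^3\E^3\N^4$.
\begin{center}
\ytableausetup{boxsize=0.8em}
\ydiagram{5+2,5+2,2+5,2+5,2+2,4,4}
\end{center}
For $n=m=3$ it is sharp, and it satisfies (V) but none of (I)--(IV). So $s_D(x|y)$ is multiplicity-free, although the function $s_D$ is not. For any $n,m\geq3$ the same is true of $((m+4)^{n+1},(m+1)^3)/((m+2)^2,2^n)$.
\end{example}

A product $s_\alpha(x|y)s_\beta(x|y)$ is the polynomial of a disconnected shape. For $n,m\geq1$ its sharp demolition removes, from each of $\alpha$ and $\beta$, the rows of length $m$ below row $n$ and the columns of height $n$ to the right of column $m$. The second part of the next corollary therefore extends Stembridge's theorem to all tensor products of two irreducible polynomial $\mathfrak{gl}(n|m)$-modules.

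\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $n,m\geq2$ and let $D$ be as in Theorem~\ref{thm:main}. Then $s_D(x|y)$ is multiplicity-free if and only if the function $s_D$ is multiplicity-free or \textup{(V)} holds.
\item Let $n,m\geq1$ and let $\alpha,\beta$ be nonempty $(n|m)$-sharp partitions. Then $s_\alpha(x|y)s_\beta(x|y)$ is multiplicity-free if and only if either the function $s_\alpha s_\beta$ is, or one partition is a fat hook, the other is a $p\times q$ rectangle, and $(n,m)\in\{(p+1,1),(1,q+1)\}$.
\end{enumerate}
\end{corollary}

\begin{remark}
For $m=0$, Theorem~\ref{thm:main} gives the eleven cases of \cite[Theorem 3.1]{GHO21}. We number results as in the arXiv version of October 2020. The condensed form of that list in Theorem 1.10 of the same version is slightly too permissive. It admits $(6^3,3^3)/(4^2,2^2)$ with $n=5$, where $s_{(5,4,3,2,1)}$ occurs twice. Our proof uses neither statement.
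\end{remark}

\section{The reductions}

\subsection{Facts about Littlewood-Richardson coefficients}
Rotation and the basic demolition do not change $s_D$. Transposition gives $\M_{n|m}(D)=\M_{m|n}(D')$, and whenever we transpose a shape we also exchange $n$ and $m$. As usual, $\alpha+\beta$ is the partition whose columns are those of $\alpha$ and $\beta$, and $\alpha\cup\beta$ is the partition whose rows are those of $\alpha$ and $\beta$.

\begin{theorem}[{\cite[Lemma 3.1]{G09}}]\label{thm:add}
If $c^{\lambda^2}_{\mu^2,\nu^2}>0$, then
$c^{\lambda^1+\lambda^2}_{\mu^1+\mu^2,\nu^1+\nu^2}\geq c^{\lambda^1}_{\mu^1,\nu^1}$.
The same holds with $\cup$ in place of $+$.
\end{theorem}

The next statement combines Weyl's inequality with the simplest case of the factorization theorem of King, Tollu and Toumazet. A tableau proof of that case is in \cite{CJM08}.

\begin{theorem}[\cite{KTT09}]\label{thm:weyl}
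If $c^\lambda_{\mu,\nu}>0$, then $\lambda_{i+j-1}\leq\mu_i+\nu_j$ for all $i,j\geq1$. If equality holds, then deleting these three parts from $\lambda$, $\mu$ and $\nu$ leaves the coefficient unchanged.
\end{theorem}

The following criterion is known; compare \cite{G08}.

\begin{lemma}\label{lem:nonzero}
$\M_{n|m}(D)>0$ if and only if $D$ contains no $(n+1)\times(m+1)$ rectangle.
\end{lemma}
\begin{proof}
Such a rectangle gives $\lambda_{i+n}-\mu_i>m$ for some $i$. Then $\nu_{n+1}>m$ whenever $c^\lambda_{\mu,\nu}>0$. If there is no such rectangle, put $\kappa'_j=\min(\lambda'_j,\mu'_j+n)$. The columns of $\kappa/\mu$ have at most $n$ boxes and the rows of $\lambda/\kappa$ at most $m$, so \eqref{eq:def} is nonzero.
\end{proof}

Call a column \emph{tall} if it has more than $n$ boxes, and a row \emph{wide} if it has more than $m$.

\begin{corollary}\label{cor:delete}
Let $D^1=\lambda^1/\mu^1$ and $D^2=\lambda^2/\mu^2$ be skew shapes.
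\begin{enumerate}[label=\textup{(\alph*)}]
\item If $D=(\lambda^1+\lambda^2)/(\mu^1+\mu^2)$, $0\leq K\leq m$, and $D^2$ has no $(n+1)\times(K+1)$ rectangle, then $\M_{n|m}(D)\geq\M_{n|m-K}(D^1)$.
\item If $D=(\lambda^1\cup\lambda^2)/(\mu^1\cup\mu^2)$, $0\leq L\leq n$, and $D^2$ has no $(L+1)\times(m+1)$ rectangle, then $\M_{n|m}(D)\geq\M_{n-L|m}(D^1)$.
\end{enumerate}
In particular, deleting a column that is not tall, or a row that is not wide, does not increase $\M_{n|m}$.
\end{corollary}
\begin{proof}
In (a), Lemma~\ref{lem:nonzero} gives $\nu^2$ with $c^{\lambda^2}_{\mu^2,\nu^2}>0$ and $\nu^2_{n+1}\leq K$. Now apply Theorem~\ref{thm:add}. Part (b) is the transpose of (a).
\end{proof}

Deleting rows or columns of a skew shape creates no rectangle of a new size, so it preserves sharpness. We use this without comment.

\subsection{Labels of rows and columns}
A column has \emph{label} $(i,j)$ if its top is on $\E^{b_i}$ and its bottom is on $\E^{d_j}$. A row has label $(i,j)$ if its ends are on $\N^{a_i}$ and $\N^{c_j}$. Both indices weakly increase as we go through the columns from left to right, or through the rows from bottom to top. Put
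\[
h_{ij}=\sum_{l\leq i}a_l-\sum_{l<j}c_l,\qquad w_{ij}=\sum_{l\leq j}d_l-\sum_{l<i}b_l.
\]
A column with label $\pi$ has height $h_\pi$, and a row with label $\pi$ has length $w_\pi$. Transposition exchanges $h_{ij}$ with $w_{s+1-i,\,t+1-j}$.

Write $(i,j)\succeq(i',j')$ if $i\geq i'$ and $j\leq j'$. In this order $h_\pi$ is increasing and $w_\pi$ is decreasing. There are $(w_\pi)_+$ columns with label $\succeq\pi$ and $(h_\pi)_+$ rows with label $\preceq\pi$, and each of these rows meets each of these columns. The full rows are those with label $(1,t)$, and the full columns are those with label $(s,1)$. So for $s,t\geq2$, tightness means
\begin{equation}\label{eq:tight}
h_{1t}\leq0\quad\text{and}\quad w_{s1}\leq0.
\end{equation}

Let $\beta^\circ$ denote the rotation of a partition $\beta$. Let $D^1\oplus D^2$ be the shape with $D^1$ placed southwest of $D^2$, in disjoint rows and columns. We call the shapes $\alpha\oplus\beta^\circ$ and $\beta^\circ\oplus\alpha$ \emph{split}. Exchanging their two pieces preserves $s_D$, $s$, $t$, sharpness and tightness. It permutes the segments of each path and keeps their lengths and depths.

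\begin{lemma}\label{lem:split}
Let $D$ be basic and tight, with $s,t\geq2$. If no column has label $\succeq(2,t-1)$, then $h_{1t}=w_{2,t-1}=0$ and $D=\alpha\oplus\beta^\circ$. Here $\alpha$ has $t-1$ distinct part sizes and $\beta$ has $s-1$.
\end{lemma}
\begin{proof}
We have $h_{1t}\leq0$ and $w_{2,t-1}\leq0$. If $h_{1t}<0$, then row $a_1+1$ from the bottom has label $\succeq(2,t-1)$, so it is empty. Hence $h_{1t}=0$. If $w_{2,t-1}<0$, then column $b_1$ has label $(1,t)$, so it is empty. Hence $w_{2,t-1}=0$. Thus $\E^{b_1}$ ends at the point where $\E^{d_t}$ begins, and $D$ separates there into pieces of the stated form.
\end{proof}

\subsection{The demolitions}

\begin{proposition}\label{prop:sharp}
If $D$ has no $(n+1)\times(m+1)$ rectangle, then its sharp demolition is $(n|m)$-sharp and has the same value of $\M_{n|m}$.
\end{proposition}
\begin{proof}
Suppose $\lambda_{i+n}-\mu_i=m\geq1$, and delete these two parts to get $\tilde\lambda/\tilde\mu$. If $c^\lambda_{\mu,\nu}>0$ and $\nu_{n+1}\leq m$, then Theorem~\ref{thm:weyl} forces $\nu_{n+1}=m$. Deleting this part gives $\tilde\nu$ with the same coefficient and $\tilde\nu_{n+1}\leq m$. Conversely, if $\tilde\nu_{n+1}\leq m$, then $\nu=\tilde\nu\cup(m)$ has $\nu_{n+1}\leq m$, and $c^\lambda_{\mu,\nu}\geq c^{\tilde\lambda}_{\tilde\mu,\tilde\nu}$ by Theorem~\ref{thm:add}. So $\M_{n|m}$ is unchanged.

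The deletion removes one of the differences $\lambda_{l+n}-\mu_l$ and keeps the others. It changes no difference $\lambda'_{j+m}-\mu'_j$, since each of the two terms drops exactly when $j\leq\mu_i$. The transposed statements hold for column deletions. So at the end all $\lambda_{l+n}-\mu_l<m$ if $m\geq1$, and all $\lambda'_{j+m}-\mu'_j<n$ if $n\geq1$. These inequalities say that the shape is sharp. (If $n=m=0$, the shape is empty.)
\end{proof}

\begin{proposition}\label{prop:tight}
Let $D$ be basic and $(n|m)$-sharp, with $s,t\geq2$ and $\tau\geq1$ full rows. Delete these rows and then the empty columns to get $\widetilde D$, and put $\tilde n=(n-\tau)_+$. Then $\widetilde D$ is basic and $(\tilde n|m)$-sharp, and $\M_{\tilde n|m}(\widetilde D)=\M_{n|m}(D)$. The numbers $s,t$ and the labels of the surviving rows and columns are unchanged. Any segment of $Q$ that is shortened still has length at least $s-1$.
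\end{proposition}
\begin{proof}
Let $W=\lambda_1$. If there is a full row, then every $\nu$ occurring in $s_D$ has $\nu_1=W$, with equality in Theorem~\ref{thm:weyl} for $j=1$. Applying Theorems~\ref{thm:add} and~\ref{thm:weyl} $\tau$ times, we see that $\tilde\nu\mapsto(W^\tau)\cup\tilde\nu$ matches the terms of $s_{\widetilde D}$ with those of $s_D$ and preserves coefficients. If $\tau\leq n$, then $\nu_{n+1}=\tilde\nu_{\tilde n+1}$. If $\tau>n$, then $W<m$, so neither expansion \eqref{eq:expansion} loses a term. This proves the equality. An $h\times w$ rectangle of $\widetilde D$ extends to an $(h+\tau)\times w$ rectangle of $D$, which proves sharpness.

Deleting the full rows changes only $a_1$ and $c_t$. They become $c_1+\cdots+c_{t-1}$ and $a_2+\cdots+a_s$. The columns that become empty are those with label $(1,t)$. If there are any, deleting them changes only $b_1$ and $d_t$, which become $d_1+\cdots+d_{t-1}$ and $b_2+\cdots+b_s$. No segment disappears, and the remaining claims follow.
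\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Apply Lemma~\ref{lem:nonzero}, Proposition~\ref{prop:sharp}, and then Proposition~\ref{prop:tight} and its transpose. The tight demolition preserves labels, so it creates no new full row or column.
\end{proof}

\section{Shapes with multiplicity}

We single out three \emph{types} of basic shape, and attach constants to each.
\[
\begin{array}{c|l|c|c}
\text{type}&\text{conditions}&(u,v)&(s_0,t_0)\\ \hline
\mathrm A& s\geq3,\ t\geq3&(1,1)&(3,3)\\
\mathrm B& s\geq4,\ t=2,\ \short(Q)\geq2&(1,2)&(4,2)\\
\mathrm C& s=3,\ t=2,\ \short(P)\geq2,\ \short(Q)\geq3&(2,3)&(3,2)
\end{array}
\]
In each type $\short(P)\geq u$, $\short(Q)\geq v$ and $us_0=vt_0=u+v+1$. Transposition preserves the type.

\begin{theorem}[\cite{TY10,G10}]\label{thm:TY}
For a basic, ordinary shape $D$, the function $s_D$ is multiplicity-free if and only if $D$ has none of the types \textup{A, B, C}. Equivalently, one of \textup{(I)--(IV)} holds with $\short$ in place of $\short_{n|m}$.
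\end{theorem}

In a sharp shape all effective lengths are positive. So Theorem~\ref{thm:main} can be restated as follows.

\begin{theorem}\label{thm:restated}
Let $D$ be as in Theorem~\ref{thm:main}. Then $\M_{n|m}(D)\geq2$ if and only if $D$ has type \textup{A, B} or \textup C and
\begin{equation}\label{eq:hyp}
\short_{n|m}(P)\geq u,\qquad\short_{n|m}(Q)\geq v,\qquad\text{\textup{(V)} fails}.
\end{equation}
\end{theorem}

This section proves the ``if'' direction, and Section~\ref{sec:free} proves the converse. The equalities in (V) read $(h_{22},w_{21})=(n-1,m-1)$, so all the conditions are invariant under transposition.

\subsection{Cores}
Fix a type and $\epsilon,\eta\in\{0,1\}$. Start from $P=(\N^u\E^u)^{s_0}$ and $Q=(\E^v\N^v)^{t_0}$. Add $\epsilon$ to $a_1$ and $c_{t_0}$, and add $\eta$ to $d_1$ and $b_{s_0}$. The resulting shape is the \emph{core} $C^{\epsilon,\eta}$, and its \emph{rank} is $r=u+v+\epsilon+\eta$. We write $h^0,w^0$ for the values of $h,w$ on a core. For $C^{\epsilon,\eta}$,
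\begin{equation}\label{eq:core}
h^0_{ij}=ui-v(j-1)+\epsilon,\qquad w^0_{ij}=vj-u(i-1)+\eta,\qquad h^0_{ij}+w^0_{ij}=r.
\end{equation}
One more core, $C^*$, of rank $u+v+1$, is obtained from $C^{1,0}$ by adding $1$ to $b_1$ and $d_{t_0}$.

\begin{lemma}\label{lem:core}
If $C$ is a core of rank $r$ and $n+m\geq r$, then $\M_{n|m}(C)\geq2$.
\end{lemma}
\begin{proof}
Let $\delta_r=(r,r-1,\ldots,1)$. It suffices to show that $s_{\delta_r}$ occurs at least twice in $s_C$. For $C^{0,0}$ the coefficient is $\langle s_1^3,s_{21}\rangle=2$ in type A, and $\langle s_{21}^2,s_{321}\rangle=2$ in type B. In type C, which is an example in \cite{TY10}, taking complements in $(6^6)$ shows that it is
\[\langle s_{\delta_6/(4,4,2,2)},s_{333}\rangle=\langle s_{21}^3,s_{333}\rangle=\langle s_{21}^2,s_{321}\rangle=2.\]
To reach $C^{\epsilon,\eta}$, add to $\lambda$ a column of height $u+v+1$ if $\eta=1$, and then a row of length $u+v+1+\eta$ if $\epsilon=1$. The same additions turn $\delta_{u+v}$ into $\delta_r$, so Theorem~\ref{thm:add} applies. Finally, $C^{1,0}$ has $h^0_{1t_0}=0$. Hence $C^*$ arises from it by adding equal columns to $\lambda$ and $\mu$, and Theorem~\ref{thm:add} applies again.
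\end{proof}

The table lists the columns of three of the cores. An entry $(ij)_h^e$ stands for $e$ columns with label $(i,j)$ and height $h$, and $e$ is omitted when it is $1$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l|l}
&C^{0,0}&C^{0,1}&C^*\\ \hline
\mathrm A&(11)_1(22)_1(33)_1&(11)_1(21)_2(32)_2(33)_1&(11)_2(12)_1(23)_1(33)_2\\
\mathrm B&(11)_1(21)_2(32)_1(42)_2&(11)_1(21)_2(31)_3(42)_2^2&(11)_2^2(22)_1(32)_2(42)_3\\
\mathrm C&(11)_2^2(21)_4(22)_1(32)_3^2&(11)_2^2(21)_4^2(32)_3^3&(11)_3^3(22)_2^2(32)_4^2
\end{array}
\]
Call a horizontal segment \emph{flat} if all the columns that it bounds have the same label.

\begin{lemma}\label{lem:select}
In a basic, tight shape of type \textup{A, B} or \textup C, one can select columns whose labels are those of $C^{0,0}$, $C^{0,1}$ or $C^*$, after the indices that occur are renumbered in order. The core $C^*$ is needed only for split shapes.
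\end{lemma}
\begin{proof}
\emph{Type A.} Select the first and last columns. If some column has label $(i,j)$ with $1<i<s$ and $1<j<t$, add it to get $C^{0,0}$. Otherwise add a column with $i=2$ and a column with $j=2$. Since labels weakly increase, these have labels $(2,1),(s,2)$ or $(2,t),(1,2)$. We get $C^{0,1}$ or $C^*$, respectively.

\emph{Type B.} If neither $\E^{d_1}$ nor $\E^{d_2}$ is flat, select columns with labels $(1,1)$, $(2,1)$, $(s-1,2)$, $(s,2)$. If $\E^{d_2}$ is flat, select $(1,1),(2,1),(3,1)$ and two columns $(s,2)$. If $\E^{d_1}$ is flat, select two columns $(1,1)$ and $(s-2,2),(s-1,2),(s,2)$.

\emph{Type C.} By \eqref{eq:tight} no column has label $(1,2)$ or $(3,1)$. Use $C^{0,0}$ if both $(2,1)$ and $(2,2)$ occur, $C^{0,1}$ if only $(2,1)$ does, and $C^*$ if only $(2,2)$ does. There are enough columns because $b_i\geq2$ and $d_j\geq3$.

Whenever $C^*$ was used, no column has label $\succeq(2,t-1)$, so Lemma~\ref{lem:split} applies.
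\end{proof}

\subsection{One of \texorpdfstring{$n$ and $m$}{n and m} is zero}
By transposition we may take $m=0$.

\begin{proposition}\label{prop:classical}
Let $D$ be basic, $(n|0)$-sharp and tight, of type \textup{A, B} or \textup C. If \eqref{eq:hyp} holds, then $\M_{n|0}(D)\geq2$.
\end{proposition}
\begin{proof}
Let $\lambda^1/\mu^1$ consist of the columns selected in the proof of Lemma~\ref{lem:select}. Let $\lambda^0/\mu^0$ be the corresponding core, of rank $r$. We claim that if a selected column has height $h$ and its counterpart in the core has height $h^0$, then
\begin{equation}\label{eq:excess}
0\leq h-h^0\leq n-r.
\end{equation}
Consecutive distinct tops of selected columns differ by at least $u$, and consecutive distinct bottoms by at least $v$. In the core they differ by exactly $u$ and $v$. So $h-h^0$ is weakly increasing for $\succeq$. It is therefore enough to check the lower bound at the minimal labels of each table entry, and the upper bound at the maximal ones.

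A minimal label has $h^0=1$, with the following exceptions. The first column may have $h^0=u\leq a_1=h$, and the last may have $h^0=v\leq c_t=h$. For $C^*$ in types B and C, the shape is split and the first column has $h^0=v\leq c_1=a_1=h$. For $C^*$ in type C, the label $(2,2)$ has $h^0=2\leq a_2=h$. This proves the lower bound.

At a maximal label, the table shows that $r-h^0$ equals the number $e$ of selected columns with that label. So we need $n-h\geq e$. If $e=1$, this is sharpness. If $e>1$, then by the selection rule either $e=v$ and these columns are bounded by a flat segment of $Q$, or $e=u$ and they are bounded by a flat segment of $P$. That segment has depth $h$, so \eqref{eq:hyp} gives $n-h\geq e$. This proves \eqref{eq:excess}.

By the comparison of tops and bottoms, $(\lambda^1)'-(\lambda^0)'$ and $(\mu^1)'-(\mu^0)'$ are weakly decreasing sequences. The second ends in a nonnegative entry. By \eqref{eq:excess} they are the conjugates of partitions $\lambda^2\supseteq\mu^2$, and the columns of $\lambda^2/\mu^2$ have at most $n-r$ boxes. We have $\lambda^1=\lambda^0\cup\lambda^2$ and $\mu^1=\mu^0\cup\mu^2$, and no column of $D$ is tall. So Corollary~\ref{cor:delete} and Lemma~\ref{lem:core} give
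\[\M_{n|0}(D)\geq\M_{n|0}(\lambda^1/\mu^1)\geq\M_{r|0}(\lambda^0/\mu^0)\geq2.\qedhere\]
\end{proof}

\subsection{Both \texorpdfstring{$n$ and $m$}{n and m} are positive}
In this subsection $n,m\geq1$. For a sharp shape and any $\pi\in[s]\times[t]$ we then have
\begin{equation}\label{eq:sharp}
h_\pi>n\ \Longrightarrow\ w_\pi<m,\qquad\qquad w_\pi>m\ \Longrightarrow\ h_\pi<n.
\end{equation}
Also, a sharp shape with both a tall column and a wide row has $n,m\geq2$.

\begin{lemma}\label{lem:first}
Let $D$ be basic, sharp and tight, of type \textup A, with $t=3$ and $n\geq2$. Suppose that for $j=1,2$, either $c_j=1$ or some row ending on $\N^{c_j}$ is wide. Then $h_{11}\leq n$.
\end{lemma}
\begin{proof}
Rows ending on $\N^{c_j}$ have length at most $w_{1j}$. If $h_{11}>n$, then $w_{11}<m$, so $c_1=1$. Then $h_{12}=h_{11}-1\geq n$, so $w_{12}\leq m$ and $c_2=1$. Hence $h_{13}\geq n-1>0$, contrary to \eqref{eq:tight}.
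\end{proof}

We first reduce the number of corners.

\begin{lemma}\label{lem:corners}
Let $D$ be basic and $(n|m)$-sharp, of type \textup A or \textup B. There are $\tilde n,\tilde m\geq1$ and a basic, $(\tilde n|\tilde m)$-sharp shape $\widetilde D$ of the same type with $\M_{\tilde n|\tilde m}(\widetilde D)\leq\M_{n|m}(D)$, such that $\widetilde D$ is tight and has $(s,t)=(s_0,t_0)$.
\end{lemma}
\begin{proof}
Among the triples $(\widetilde D,\tilde n,\tilde m)$ with all these properties except possibly the last two, choose one with the fewest boxes. Rename it $(D,n,m)$.

Suppose $D$ has $\tau\geq1$ full rows. By Proposition~\ref{prop:tight}, deleting them and the empty columns preserves the type. If these rows are not wide, we keep $(n,m)$ and use Corollary~\ref{cor:delete}. If they are wide, then $\tau<n$ and we pass to $(n-\tau,m)$. Either way minimality is contradicted. The same applies to columns, so $D$ is tight.

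By minimality, a column is tall if deleting it and applying the basic demolition preserves the type. Likewise, such a row is wide.

\smallskip
\noindent\emph{Case 1 (type A).} Suppose $(s,t)\neq(3,3)$. After rotating we may assume $s\geq4$. The numbers $s$ and $t$ count the distinct tops and bottoms of the columns, and also the distinct left and right ends of the rows. So deleting a row or column lowers each by at most one. It preserves $t$ if the segment of $Q$ involved has length at least $2$.

If $t\geq4$, the first column is therefore tall and the bottom row is wide, contrary to \eqref{eq:sharp} at $(1,1)$. So $t=3$. The columns on $\E^{d_j}$ are tall whenever $d_j\geq2$, and the rows on $\N^{c_j}$ are wide whenever $c_j\geq2$. Since $\sum d_j$ and $\sum c_j$ are at least $s\geq4$, both situations occur, and $n,m\geq2$.

By Lemma~\ref{lem:first} the first column is not tall, so $d_1=1$. Then the bottom row is not wide, so $c_1=1$. Transposing gives $c_3=d_3=1$. Hence $c_2,d_2\geq2$. The columns on $\E^{d_2}$ contain an $(n+1)\times d_2$ rectangle. The rows on $\N^{c_2}$ are wide, so $1+d_2>m$. This contradicts sharpness.

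\smallskip
\noindent\emph{Case 2 (type B).} Suppose $s\geq5$. If $d_j\geq3$, deleting the shortest column on $\E^{d_j}$ empties no row and preserves the type. So all columns on $\E^{d_j}$ are tall. Likewise, all rows on $\N^{c_j}$ are wide if $c_j\geq3$. Since $d_1+d_2$ and $c_1+c_2$ are at least $5$, we get $n,m\geq2$.

If $d_1\geq3$, the first column is tall, so $c_1\geq a_1\geq3$ by \eqref{eq:tight}. If $c_1\geq3$, the bottom row is wide, so $d_1\geq3$. By \eqref{eq:sharp} these two cases cannot hold together, so $c_1=d_1=2$. Transposing gives $c_2=d_2=2$, contrary to $d_1+d_2\geq5$.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{prop:core}
Let $D$ be basic, $(n|m)$-sharp, tight and not split, of type \textup{A, B} or \textup C, with $(s,t)=(s_0,t_0)$. In type \textup C assume also that
\begin{equation}\label{eq:star}
(h_{i2},w_{i1})\neq(n-1,m-1)\qquad\text{for }i=1,2,3.
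\end{equation}
Then $\M_{n|m}(D)\geq2$.
\end{proposition}
\begin{proof}
Select columns by Lemma~\ref{lem:select}, and rows by its transpose. Call the other rows and columns \emph{spare}. Deleting a column with label $(i,j)$ lowers $b_i$ and $d_j$ by one, and deleting such a row lowers $a_i$ and $c_j$ by one. Since $D$ is not split, deleting all spare rows and columns leaves a core $C=C^{\epsilon,\eta}$. Let $r$ be its rank.

Delete spare columns that are not tall and spare rows that are not wide, one at a time, for as long as possible. This includes any that become empty. These deletions do not increase $\M_{n|m}$. No segment disappears, so labels are preserved, and so is \eqref{eq:tight}.

They also preserve \eqref{eq:star}. By transposition it suffices to consider a column deletion, which changes no $h_\pi$. Suppose that $h_{i2}=n-1$ and that $w_{i1}$ changes to $m-1$. If $w_{i1}$ dropped, the column had label $\succeq(i,1)$. Its height was at least $h_{i2}+c_1>n$, so it could not have been deleted. If $w_{i1}$ rose, the column had label $(l,2)$ with $l<i$. No column has label $(1,2)$, so $l=2$ and $i=3$. But then a column with label $(2,2)$ was selected, so $w_{31}$ stays negative and cannot equal $m-1$.

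We may therefore assume that \emph{every spare column is tall and every spare row is wide}. Put $\bar h_\pi=h_\pi-h^0_\pi$ and $\bar w_\pi=w_\pi-w^0_\pi$. Thus
\begin{align*}
\bar h_{ij}&=\#\{\text{spare rows with first index}\leq i\}-\#\{\text{spare rows with second index}<j\},\\
\bar w_{ij}&=\#\{\text{spare columns with second index}\leq j\}-\#\{\text{spare columns with first index}<i\}.
\end{align*}
For the order $\succeq$, the function $\bar h$ is weakly increasing and $\bar w$ is weakly decreasing. If there are spare rows with label $\preceq\pi$, then $\bar h_\pi$ is their number. If there are spare columns with label $\succeq\pi$, then $\bar w_\pi$ is their number.

\begin{claim}\label{claim:budget}
If $\pi\succeq\pi'$, $w_\pi\leq m$ and $h_{\pi'}\leq n$, then $\bar w_\pi+\bar h_{\pi'}\leq n+m-r$.
\end{claim}
\begin{proof}
Suppose not. For $\pi\succeq\theta\succeq\pi'$ define
\[f(\theta)=h^0_\theta+\bar h_{\pi'}-n,\qquad g(\theta)=w^0_\theta+\bar w_\pi-m.\]
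Then $f+g\geq1$ by \eqref{eq:core}. By monotonicity, $h_\theta\geq n+f(\theta)$ and $w_\theta\geq m+g(\theta)$. So by \eqref{eq:sharp}, $f(\theta)$ and $g(\theta)$ are not both nonnegative. Each $\theta$ therefore satisfies one of
\[f(\theta)\geq2,\ g(\theta)\leq-1\qquad\text{or}\qquad f(\theta)\leq-1,\ g(\theta)\geq2.\]
The first holds at $\pi$, since $g(\pi)=w_\pi-m\leq0$. The second holds at $\pi'$, since $f(\pi')=h_{\pi'}-n\leq0$.

Walk down from $\pi$ to $\pi'$, changing one index by one at each step. Each step lowers $f$ by $u$ or $v$, and some step must lower it by at least $3$. So we are in type C, and that step goes from $(i,1)$ to $(i,2)$, with $(f,g)=(2,-1)$ before it and $(f,g)=(-1,2)$ after it. From $h_{i1}\geq n+2$, $w_{i1}\geq m-1$ and \eqref{eq:sharp} we get $w_{i1}=m-1$. In the same way $h_{i2}=n-1$. This contradicts \eqref{eq:star}.
\end{proof}

\begin{claim}\label{claim:cross}
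There is $\pi_0\in[s]\times[t]$ such that every spare column has label $\succeq\pi_0$ and every spare row has label $\preceq\pi_0$.
\end{claim}
\begin{proof}
Take $(1,t)$ if there are no spare rows, and $(s,1)$ if there are no spare columns. Otherwise $n,m\geq2$.

In type A the core has $c_1=c_2=1$, so Lemma~\ref{lem:first} gives $h_{11}\leq n$. Rotation and transposition permute the four cores $C^{\epsilon,\eta}$ of this type. So also $h_{33}\leq n$ and $w_{11},w_{33}\leq m$. A tall column thus has first index at least $2$ and second index at most $2$. A wide row has first index at most $2$ and second index at least $2$. Take $\pi_0=(2,2)$.

In types B and C we have $v=u+1$ and $u(s-2)=2$. Let $(i,j)$ be the label of the leftmost spare column, and $(i',j')$ the label of the highest spare row. By \eqref{eq:sharp},
\begin{equation}\label{eq:extreme}
h_{ij}>n>h_{i'j'},\qquad w_{ij}<m<w_{i'j'}.
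\end{equation}

Suppose $i'>i$. Then \eqref{eq:extreme} forces $j=1$ and $j'=2$, and $2\leq h_{i1}-h_{i'2}\leq c_1-u$. So $c_1>v$, and some spare row ends on $\N^{c_1}$. This row is wide, so $d_1>m$. By the choice of $i$ we have $b_1=\cdots=b_{i-1}=u$, and hence $u(i-1)=d_1-w_{i1}\geq2$. The transposed argument gives $u(s-i')\geq2$. Adding these yields $u(s-2)\geq4$, which is false. Therefore $i'\leq i$.

Let $K_1$ be the number of spare columns on $\E^{d_1}$, and $L_2$ the number of spare rows on $\N^{c_2}$. Then $\bar w_{i1}=K_1$ and $\bar h_{i'2}=L_2$. By \eqref{eq:extreme}, Claim~\ref{claim:budget} applies to $(i,1)\succeq(i',2)$ and gives
\[K_1+L_2\leq n+m-r.\]
Suppose there is both a spare column on $\E^{d_2}$ and a spare row on $\N^{c_1}$. Then
\[n+1\leq c_2=v+\epsilon+L_2,\qquad m+1\leq d_1=v+\eta+K_1.\]
Since $2v+\epsilon+\eta=r+1$, we get $K_1+L_2\geq n+m-r+1$, a contradiction. So either all spare columns have second index $1$, and we take $\pi_0=(i,1)$, or all spare rows have second index $2$, and we take $\pi_0=(i,2)$.
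\end{proof}

We now finish the proof of the proposition. By \eqref{eq:sharp}, $h_{\pi_0}\leq n$ or $w_{\pi_0}\leq m$. After transposing we may assume $h_{\pi_0}\leq n$. Let $L$ be the number of spare rows. Then $\bar h_{\pi_0}=L$ and $L\leq(h_{\pi_0})_+\leq n$.

Let $K$ be the largest size of a set of spare columns that have more than $n$ rows in common. If there are no spare columns, put $K=0$ and $\pi=(s,1)$. Otherwise take such a set of size $K\geq1$. Let $\pi=(i,j)$, where $i$ is the least first index and $j$ is the greatest second index in the set. Then $h_\pi>n$, so $K\leq w_\pi<m$. In both cases $\pi\succeq\pi_0$, $w_\pi\leq m$, $K\leq m$ and $K\leq\bar w_\pi$. Claim~\ref{claim:budget} gives
\[(n-L)+(m-K)\geq r.\]
Remove all spare columns by Corollary~\ref{cor:delete}(a), and then the $L$ spare rows by Corollary~\ref{cor:delete}(b). With Lemma~\ref{lem:core} we obtain $\M_{n|m}(D)\geq\M_{n-L|m-K}(C)\geq2$.
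\end{proof}

\begin{proof}[Proof of the ``if'' direction of Theorem~\ref{thm:restated}]
By Proposition~\ref{prop:classical} we may assume $n,m\geq1$. In types A and B we may assume $(s,t)=(s_0,t_0)$ by Lemma~\ref{lem:corners}. We use \eqref{eq:hyp} only in type C.

\smallskip
\noindent\emph{Case 1 ($D$ is not split).} By Proposition~\ref{prop:core}, we need only verify \eqref{eq:star} in type C. For $i=2$ it says that (V) fails. Suppose it is false for $i=3$. Since $w_{31}\leq0$, we have $m=1$ and $w_{31}=0$. Then $\E^{d_2}$ is flat of depth $h_{32}=n-1$, so its effective length is $2$, contrary to \eqref{eq:hyp}. The case $i=1$ is the transpose of this one.

\smallskip
\noindent\emph{Case 2 ($D$ is split).} A $(1|1)$-sharp shape consists of isolated boxes, and a split shape with $s\geq3$ does not. So after transposing and exchanging the pieces, we may assume that $m\geq2$ and $D=\alpha\oplus\beta^\circ$. Slide $\beta^\circ$ one step to the left to get $\widetilde D$. This removes equal columns from $\lambda$ and $\mu$, so $\M_{n|m}(\widetilde D)\leq\M_{n|m}(D)$ by Theorem~\ref{thm:add}.

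The slide lowers $b_1$ and $d_t$ by one. Beforehand $b_1\geq v(t-1)=u+1$ and $d_t\geq u(s-1)=v+1$, so the type is preserved. The new shape is basic and connected, hence not split. It is tight, because $h_{1t}$ is unchanged and $w_{s1}$, which was at most $-b_2$, rises by one. It is sharp, because each new rectangle has width $1<m$.

It remains to check \eqref{eq:star} for $\widetilde D$ in type C. The three pairs are $(0,d_1)$, $(a_2,1)$ and $(c_2,1-b_2)$. If the first equals $(n-1,m-1)$, then the segment $\N^{c_1}$ of $D$ has effective length $2$, contrary to \eqref{eq:hyp}. If the second does, then $m=2$ and $n=a_2+1$, and the $(a_2+a_3)\times b_3$ rectangle in $D$ violates sharpness. The third has a negative entry. So Proposition~\ref{prop:core} applies to $\widetilde D$.
\end{proof}

\section{The multiplicity-free shapes}\label{sec:free}

By Theorem~\ref{thm:TY}, only shapes of types A, B and C need attention. In type A, \eqref{eq:hyp} always holds. So we must show that $\M_{n|m}(D)\leq1$ when $D$ has type B or C and \eqref{eq:hyp} fails. In these types $v=u+1$. Throughout, $D=\lambda/\mu$ is basic, $H=\ell(\lambda)$ and $W=\lambda_1$.

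\subsection{Two criteria}

\begin{lemma}\label{lem:bands}
Let $D$ have type \textup B or \textup C. Let $2\leq i\leq s$, and put $p=n-h_{i2}$ and $q=m-w_{i1}$. If $p,q\geq0$, $p+q\leq u$ and $h_{i-1,1}\leq n$, then $\M_{n|m}(D)\leq1$.
\end{lemma}
\begin{proof}
Suppose $c^\lambda_{\mu,\nu}>0$ and $\nu_{n+1}\leq m$. Let $\kappa$ be the rotated complement of $\nu$ in $(W^H)$. The rotated complement of $\lambda$ is the $c_1\times d_2$ rectangle $R$, so $c^\lambda_{\mu,\nu}=\langle s_{\kappa/\mu},s_R\rangle$.

Cut $\kappa/\mu$ into $s$ horizontal bands, where band $l$ consists of the rows along $\N^{a_l}$. As $\mu$ is constant on each band, the bands are partitions $\xi^1,\ldots,\xi^s$. A Littlewood-Richardson tableau remains one when the bands are pulled apart. Hence
\begin{equation}\label{eq:bands}
c^\lambda_{\mu,\nu}\leq\langle s_{\xi^1}\cdots s_{\xi^s},s_R\rangle=\Bigl\langle\prod_{l\neq i}s_{\xi^l},\,s_\zeta\Bigr\rangle,
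\end{equation}
where $\zeta$ is the rotated complement of $\xi^i$ in $R$.

Counting from the top, band $i$ begins in row $H-h_{i1}+1$. We have $h_{i1}-n=c_1-p\geq1$, and $h_{i1}-n\leq a_i$ by hypothesis. So row $H-n$ is row $c_1-p$ of this band. In that row $\kappa_{H-n}=W-\nu_{n+1}\geq W-m$ and $\mu_{H-n}=d_1-w_{i1}$. Therefore $\xi^i_{c_1-p}\geq d_2-q$, that is, $\zeta_{p+1}\leq q$.

In type B, $p+q\leq1$, so $\zeta$ lies in one row or one column. Then the right side of \eqref{eq:bands} is at most $1$. In type C, $p+q\leq2$, so $\zeta$ has at most two rows, has at most two columns, or is a hook. The right side is now a single coefficient $c^\zeta_{\alpha,\beta}$. In the first two cases it is at most $1$ by the Clebsch-Gordan rule and its transpose. If $\zeta$ is a hook, then $s_{\zeta/\alpha}$ is zero, a single Schur function, or a product $s_{(a)}s_{(1^b)}$, and Pieri's rule gives the same bound.
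\end{proof}

\begin{lemma}\label{lem:dual}
Let $D$ be $(n|0)$-sharp of type \textup C. If a horizontal segment of $P$ has depth $n-1$, then $\M_{n|0}(D)\leq1$.
\end{lemma}
\begin{proof}
Let $F=((W^n)\cup\mu)/\lambda$. We use the standard duality of $GL_n$ characters. The dual Jacobi-Trudi identity and the relation $x_1\cdots x_n\,e_k(x^{-1})=e_{n-k}(x)$ give
\[(x_1\cdots x_n)^W s_D(x^{-1})=s_F(x).\]
The operation on the left permutes the $s_\nu(x)$ with $\nu\subseteq(W^n)$. Hence $\M_{n|0}(D)=\M_{n|0}(F)$.

A column of height $h$ in $D$ corresponds to a column of height $n-h\geq1$ in $F$. The columns of $F$ have two distinct tops and three distinct bottoms. So the basic demolition of $F$ has $(s,t)=(2,3)$. By hypothesis, one horizontal segment of its lower path bounds only columns of height $1$. Every row ending on the next vertical segment meets the last of these columns, so that vertical segment has length $1$. After rotation, Theorem~\ref{thm:TY} shows that $s_F$ is multiplicity-free.
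\end{proof}

\subsection{Completing the classification}

\begin{proof}[Proof of the ``only if'' direction of Theorem~\ref{thm:restated}]
Let $D$ have type B or C. There are three ways for \eqref{eq:hyp} to fail.

\smallskip
\noindent\emph{Case 1 (\textup{(V)} holds).} Here the type is C and $(h_{22},w_{21})=(n-1,m-1)$. Since $w_{11}=b_1+m-1>m$, sharpness gives $h_{11}<n$. Apply Lemma~\ref{lem:bands} with $i=2$ and $p=q=1$.

\smallskip
\noindent\emph{Case 2 ($\short_{n|m}(Q)<v$).} After transposing, some horizontal segment of $Q$, of depth $h$, has $m+(n-h)_+\leq u$. Its length is at least $v>m$, so $h<n$ by sharpness. Thus $m\leq u-1\leq1$. For such $m$, sharpness bounds the height of every column by $n+m-1$, which is at most $n$ and less than $h+u$. Distinct heights of columns on this segment differ by at least $u$, so the segment is flat.

If the segment is $\E^{d_1}$, then by Lemma~\ref{lem:split} we have $D=\alpha\oplus\beta^\circ$ with $\alpha$ a rectangle, and we exchange the pieces. So we may assume it is $\E^{d_2}$. Then $h_{s2}=h$, and $w_{s1}=0$ by tightness. Also $h_{s-1,1}$ is the height of a column, so it is at most $n$. Apply Lemma~\ref{lem:bands} with $i=s$, $p=n-h$ and $q=m$.

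\smallskip
\noindent\emph{Case 3 ($\short_{n|m}(P)<u$).} Here the type is C. After transposing, some horizontal segment of $P$, of depth $h$, has $m+(n-h)_+\leq1$. Its length is at least $2>m$, so $h<n$. Hence $m=0$ and $h=n-1$, and Lemma~\ref{lem:dual} applies.
\end{proof}

This proves Theorem~\ref{thm:restated}, and with it Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Suppose the effective length of a horizontal segment is less than its length. Then its length exceeds $m$, so its depth is less than $n$. Its effective length is therefore at least $m+1$, with equality only for depth $n-1$. The transposed statement holds for vertical segments. So for $n,m\geq2$, conditions (I)--(IV) are unchanged if $\short_{n|m}$ is replaced by $\short$. This proves (a).

For (b), apply Theorem~\ref{thm:main} to $D=\alpha^\circ\oplus\beta^\circ$, which has $t=2$. By the previous paragraph, a case not covered by Theorem~\ref{thm:TY} must have type C and satisfy (II) or (V). We may then take $\alpha$ to be a $p\times q$ rectangle, and $\beta$ a fat hook with column heights $a_2$ and $a_2+a_3\geq a_2+2$. Condition (V) would give $m=1$ and $n=a_2+1$, so $\beta$ would not be sharp. Up to transposition, (II) means that $m=1$ and that a horizontal segment of $Q$ has depth $n-1$. The two depths are $p$ and $a_2$, and $a_2\leq n-2$ by sharpness. So $n=p+1$. Conversely, each of the two listed pairs $(n,m)$ gives $\short_{n|m}(Q)\leq2$, so (I) or (II) holds.
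\end{proof}

\end{document}
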